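\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\word}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\brick}[5]{
  \foreach \n in {#4,...,#5}{
    \pgfmathsetmacro{\y}{#3-\n+#4}
    \fill[black!55] (#1,\y) rectangle +(\n,1);
    \fill[black!20] (#1+\n,\y) rectangle +(\n,1);
    \draw[very thick] (#1,\y) -- +(0,1);
    \draw[very thick] (#1+#2,\y) -- +(0,1);
  }
}

\title{An infinite descending chain from 23 Wang tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Salo and T\"orm\"a proved that the subpattern poset of a deterministic countable two-dimensional subshift of finite type can contain an infinite descending chain. We give a short proof of their theorem, using an explicit set of 23 Wang tiles. The tiles repeatedly cut intervals in half, delaying each right half by one row, until a horizontal floor stops the process. This delay accounts both for the chain and for the countability.
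\end{abstract}

\section{Introduction}

The configurations of a subshift of finite type (SFT) can be ordered by comparing the finite patterns they contain. Ballier, Durand and Jeandel \cite{BDJ} studied this order for two-dimensional SFTs with only countably many configurations. They showed that such an SFT has no infinite ascending chain, and left the descending case open.

Salo and T\"orm\"a first found an infinite descending chain in a countable sofic shift \cite{ST12}. They then settled the problem by constructing one in a countable SFT, which is moreover deterministic \cite[Theorem 5.2]{ST13}. Ballier and Jeandel \cite{BJ} proved restrictions on what can lie below such a chain, and the subpattern posets of countable SFTs are studied further in T\"orm\"a's thesis \cite{To}.

The simplest earlier proof known to us is that of \cite{ST13}. It arranges triangles in a tree, where a triangle may have two kinds of offspring. Each triangle has a natural number as its \emph{level}, which one kind of offspring inherits and the other increments. The increments produce the chain, and countability rests on the fact that a natural number cannot decrease forever. Most of the work lies in implementing the levels. A second layer stores them as thicknesses of stripes, and further signals transport the stripes, thicken them, and compare them with the sizes of the triangles. One must then show that different subtrees do not collide, and classify the degenerate arrangements of all these signals.

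We keep the idea of a tree with levels, but we do not store the levels anywhere. Our tiles draw a process that halves intervals as it runs down the plane, with each right half starting one row behind its sibling. The process gets stuck when an interval can no longer be halved, so it has to be cut off in time by a floor. The level of an interval is the number of rows it has to spare. This number is automatically nonnegative, and the delay increments it. Thus nothing needs to be transported or compared, and subtrees cannot collide, since they occupy disjoint sets of columns. The proof uses no external result other than compactness.

The remaining ingredients are also classical. Recursive halving by a slow and a fast signal comes from the solution of McCarthy and Minsky to the firing squad problem (see \cite{Mi}), and the resulting picture is a perturbation of the binary tiling of the hyperbolic plane of B\"or\"oczky and Penrose (see \cite{Pe}). We present the tiles as a transducer, following \cite{Ka,JR}, and we draw signals as borders between differently colored regions, as in \cite{ST13}.

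\section{Definitions and notation}

Let $S$ be a finite set. A \emph{configuration} is an element of the compact space $S^{\Z^2}$, and a \emph{pattern} is a map from a finite subset of $\Z^2$ to $S$. The cell $(i,j)$ lies in column $i$ and row $j$, where $i$ increases to the right and $j$ upward. Translations are given by $\sigma^{\vec n}(x)_{\vec m} = x_{\vec n + \vec m}$, and a pattern \emph{occurs} in $x$ if it is a restriction of a translate of $x$. An \emph{SFT} is the set of all configurations that avoid a given finite set of patterns.

We write $y \leq x$ if every pattern occurring in $y$ occurs in $x$, and $y < x$ if in addition $x \not\leq y$. The \emph{subpattern poset} $SP(X)$ of an SFT $X$ is obtained from $(X,\leq)$ by identifying configurations with the same patterns. Thus an order-embedding of an infinite downward chain in $SP(X)$ amounts to a sequence $x^0 > x^1 > x^2 > \cdots$ in $X$.

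Let $\vec d \in \Z^2$ have coprime coordinates. We say that $X$ is \emph{deterministic in the direction $\vec d$} if any two configurations of $X$ that agree on the half-plane $\{ \vec n \mid \vec n \cdot \vec d < 0 \}$ are equal, and \emph{deterministic} if this holds for some $\vec d$. This is the notion used in \cite{ST13}. A change of coordinates in $SL_2(\Z)$ turns $\vec d$ into any other direction, and preserves cardinality and the subpattern poset.

A \emph{Wang tile} is a unit square with colored sides. The tilings of the plane by a finite set of such tiles, with equal colors on touching sides, form an SFT. We describe a tile set by a directed graph. An edge from $p$ to $q$ with label $a/b$ is the tile with left color $p$, right color $q$, top color $a$ and bottom color $b$. An edge labeled by two words of length $k$ abbreviates a path of $k$ tiles through $k-1$ auxiliary vertices, which are used nowhere else. Each row of a tiling is then a bi-infinite path, and its bottom word equals the top word of the row below.

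\section{The tile set and its basic properties}

\begin{construction}
\label{con:Tiles}
The graph has two cycles through a vertex $o$. These are the \emph{step cycle}
\[ o \xrightarrow{\;0/0\;} p_0 \xrightarrow{\;1/0\;} p_1 \xrightarrow{\;22/11\;} p_2 \xrightarrow{\;2/2\;} o \]
and the \emph{splitting cycle}
\[ o \xrightarrow{\;0000/0011\;} q_0 \xrightarrow{\;111/201\;} q_1 \xrightarrow{\;22/22\;} o. \]
It has one further vertex $g$, and the following loops.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{vertex} & p_0 & p_1 & p_2 & q_0 & q_1 & g \\
\hline
\text{loops} & 0/0 & 1/1 & 2/2 & 0/2 & 1/2 & 0/\#,\;\; 1/\#,\;\; 2/\#,\;\; \#/\#
\end{array}
\]
This makes $8 + 11 + 4 = 23$ tiles. From now on, $X$ denotes the SFT of their tilings.
\end{construction}

Figure~\ref{fig:Tiling} shows a part of a tiling. It serves only as an illustration.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.17]
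\brick{0}{64}{25}{28}{31}
\brick{0}{32}{21}{2}{15}
\brick{32}{32}{21}{1}{15}
\brick{0}{16}{7}{2}{7}
\brick{16}{16}{7}{1}{7}
\brick{32}{16}{6}{2}{7}
\brick{48}{16}{6}{1}{6}
\brick{0}{8}{1}{2}{2}
\brick{8}{8}{1}{1}{1}
\fill[blue!20] (-8,-3) rectangle (64,1);
\node at (-4,-1) {\small floor};
\foreach \x/\lev in {4/0,12/1,24/1,40/1,56/2}{ \node at (\x,-1) {$\lev$}; }
\end{tikzpicture}
\end{center}
\caption{A part of a configuration of $X$. The top colors $0$, $1$ and $2$ are dark gray, light gray and white, and the thick lines are walls. The numbers are the levels of the blocks that rest on the floor (Definition~\ref{def:Level}).}
\label{fig:Tiling}
\end{figure}

\begin{lemma}
\label{lem:Deterministic}
The SFT $X$ is deterministic in the direction $(-1,-5)$.
\end{lemma}

\begin{proof}
We claim that in a tiling, the tile at $(i,j)$ is determined by its right color and the top colors of the cells $(i-4,j), \ldots, (i,j)$. An auxiliary vertex is the right color of only one tile, and the loops at $g$ have distinct top colors. Every other vertex has two incoming edges, and these are told apart by how the top word ends at column $i$:
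\[
\begin{array}{c|c|c|c|c|c}
\text{right color} & p_0 & p_1 & p_2 & q_0 & q_1 \\
\hline
\text{edge of the cycle} & 20 & 01 & 122 & 20000 & 0111 \\
\text{loop} & 00 & 11 & 222 & 00000 & 1111
\end{array}
\qquad
\begin{array}{c|c}
\text{right color} & o \\
\hline
\text{edge from } p_2 & 222 \\
\text{edge from } q_1 & 122
\end{array}
\]
Hence the tile at $(i,j)$ is determined by those at $(i+1,j)$ and $(i-4,j+1), \ldots, (i,j+1)$. The linear form $i + 5j$ is larger at each of these cells than at $(i,j)$. By induction, the half-plane $i + 5j > 0$ determines the whole tiling.
\end{proof}

\subsection{Blocks}

A row that visits $g$ consists of loops at $g$, and so does every row below it. These rows form the \emph{floor}, which is empty, a lower half-plane or the whole plane. Its tiles are determined by the rest of the configuration.

A \emph{wall} is a side of a tile with color $o$. The walls cut the rows outside the floor into finite or infinite segments, called \emph{blocks}. A block follows one of the two cycles, possibly taking loops on the way, and we call it a \emph{step block} or a \emph{splitting block} accordingly. We regard its position as a part of a block. Since it uses each edge other than a loop at most once, there are only countably many possible blocks.

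The \emph{word} of a block is its top word. For finite step blocks and finite splitting blocks, respectively, the top and bottom words are exactly the pairs
\begin{align*}
0^a 1^b 2^c &\;\to\; 0^{a+1} 1^{b+1} 2^{c-2} && (a, b \geq 1,\ c \geq 3), \\
0^a 1^b 22 &\;\to\; 0011\,2^{a-3} \;\; 01\,2^{b-1} && (a \geq 4,\ b \geq 3).
\end{align*}
In particular, a finite block is determined by its word and its position.

In the top word of a row outside the floor, the factor $20$ occurs exactly across the walls. In the bottom word, it occurs exactly across the walls and within the label $111/201$. Therefore walls continue straight down until they meet the floor, and new walls appear exactly under the edges $q_0 \to q_1$. Every block thus lies directly below a unique block, its \emph{parent}. A block that does not rest on the floor has two \emph{children} if it uses the edge $q_0 \to q_1$, and one child otherwise. The children together occupy the same columns as their parent. An only child or a left child is a \emph{first child}, and a right child is a \emph{second child}.

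For $t \geq 1$ and $w > 2t$, denote $\word{w,t} = 0^t 1^t 2^{w-2t}$.

\begin{lemma}
\label{lem:Finite}
A finite block has a word of the form $\word{w,t}$, and its parent is finite.
\end{lemma}

\begin{proof}
We claim that if the word of any block contains $01$, then it has equally many $0$s and $1$s. If both numbers are infinite, there is nothing to prove, and otherwise we use induction on the smaller one. If the parent is a splitting block, the word is $0011\,2^c$ or $01\,2^c$ with $c \leq \infty$, and the claim holds. If the parent is a step block, it uses the edge $p_0 \to p_1$. Its word then contains $01$ and has one less $0$ and one less $1$ (where $\infty - 1 = \infty$), so the induction hypothesis applies. This proves the claim, and with it the first statement.

A parent with one child is as wide as that child. A parent with two children has $01$ in its word. Its first child is one cell wider than its run of $0$s, and its second child is one cell wider than its run of $1$s. By the claim, if one child is finite, then both are, and so is the parent.
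\end{proof}

The \emph{branch} of a column is the set of blocks that meet it. By Lemma~\ref{lem:Finite}, these are either all finite or all infinite. The next lemma will take care of every degenerate configuration.

\begin{lemma}
\label{lem:Infinite}
Only countably many branches of infinite blocks appear in the configurations of $X$.
\end{lemma}

\begin{proof}
The loops at $q_0$ and $q_1$ have bottom color $2$, so an infinite child of a splitting block has infinitely many $2$s in its word. A block with this property is a step block, and passes the property on to its child. Hence a branch of infinite blocks consists of at most one splitting block and at most two runs of step blocks in consecutive rows.

The tiles of a step block can be read off from its top word, and also from its bottom word. A run of step blocks is therefore determined by any one of its members and the interval of rows it occupies, for which there are countably many choices.
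\end{proof}

\subsection{Levels}

By Lemma~\ref{lem:Finite}, the finite blocks of a tiling evolve downward by the two rules
\begin{align}
\word{w,t} &\;\to\; \word{w,t+1} && (w \geq 2t+3), \label{eq:Step} \\
\word{2s,s-1} &\;\to\; \word{s,2} \, \word{s,1} && (s \geq 5). \label{eq:Split}
\end{align}
If one of the rules applies to $u = \word{w,t}$, let $f(u)$ be the first word on its right-hand side. The \emph{lifetime} $T(u)$ is the largest $n \geq 0$ such that $f^n(u)$ is defined. It is finite, because $f$ either halves $w$, or keeps $w$ and increases $t < w/2$. The delay between the two children in \eqref{eq:Split} is expressed by the identity
\begin{equation}
\label{eq:Delay}
f(\word{s,1}) = \word{s,2} \qquad (s \geq 5).
\end{equation}
Consequently, if the left-hand side of a rule has lifetime $n$, then the first word on the right has lifetime $n-1$, and the second word, if there is one, has lifetime $n$.

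Let $B$ be a finite block with word $u$. Following first children from $B$, we find blocks with words $u, f(u), f^2(u), \ldots$ for as long as we stay outside the floor, and a rule applies to each of them. Thus the floor is nonempty, and if $B$ lies in the $h$th row above it, then $h \leq T(u)$.

\begin{definition}
\label{def:Level}
In this situation, the \emph{level} of $B$ is the natural number $L(B) = T(u) - h$.
\end{definition}

By the above, a first child has the level of its parent, and the level of a second child is greater by one. This forces all finite blocks of a configuration into a single tree.

\begin{lemma}
\label{lem:Spine}
Let $x \in X$ contain a finite block. There is a unique column $m$ whose branch consists of finite blocks that start in column $m$. The blocks of this branch are first children, their widths tend to infinity, and they have a common level $L(x)$. Every finite block of $x$ lies in the columns $i \geq m$ and has level at least $L(x)$.
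\end{lemma}

We call this branch the \emph{spine} of $x$.

\begin{proof}
Let $B$ be any finite block. Its ancestors are finite, and their levels form a nonincreasing sequence in $\N$. Hence all high enough ancestors are first children, and start in the same column $m$. Following first children down from them, we see that the branch of column $m$ consists of finite first children that start in that column. They have a common level, which is at most $L(B)$, and $B$ lies in the columns $i \geq m$.

In any branch of finite blocks, passing from a block with word $\word{w,t}$ to its parent either doubles $w$, or keeps $w$ and decreases $t$. The widths therefore tend to infinity. If two columns $m < m'$ were as in the first statement, a high enough block starting in column $m$ would thus meet column $m'$ without starting there, a contradiction. So $m$ is unique, and in particular independent of $B$.
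\end{proof}

\section{An infinite downward chain}

We are now ready to prove the theorem of Salo and T\"orm\"a.

\begin{theorem}
\label{thm:Chain}
The two-dimensional SFT $X$ of Construction~\ref{con:Tiles} is deterministic and countable, and an infinite downward chain can be order-embedded in $SP(X)$.
\end{theorem}

\begin{proof}
Determinism is Lemma~\ref{lem:Deterministic}. We begin by showing that some configuration contains a finite block. Let $u_1, u_2, u_3, \ldots$ be the sequence
\[ \word{8,2}, \quad \word{16,7}, \word{16,6}, \ldots, \word{16,2}, \quad \word{32,15}, \word{32,14}, \ldots, \word{32,2}, \quad \ldots \]
Then $f(u_1)$ is defined and $f(u_{n+1}) = u_n$, so $T(u_n) \geq n$. Put a block with word $u_n$ in row $n$, starting in column $0$, and fill the rows $n-1, \ldots, 1$ under it by the rules \eqref{eq:Step} and \eqref{eq:Split}. This is possible because lifetimes drop by at most one per row, so that every word in row $j$ has lifetime at least $j \geq 1$. The rectangle obtained from $u_{n+1}$ extends the one obtained from $u_n$, and together the rectangles tile the quadrant $i \geq 0$, $j \geq 1$. Complete each row $j \geq 1$ on the left by the infinite path that loops at $p_2$ and then enters $o$, all of whose labels are $2/2$. Letting the rows $j \leq 0$ be the floor, we obtain a configuration of $X$.

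Next, let $x \in X$ be any configuration with a finite block. We find $y \in X$ that has a finite block and satisfies $y < x$, and the infinite chain then follows by induction. Translate $x$ so that its spine starts in column $0$ and its floor consists of the rows $j \leq 0$. Let $v_j$ be the word of the spine in row $j$, so that $f(v_{j+1}) = v_j$. Since the widths tend to infinity, there are infinitely many $n \geq 1$ for which the spine has a splitting block in row $n+1$. For such $n$, the first child has word $v_n = \word{s_n,2}$, and the second child has word $\word{s_n,1}$ and starts at $(s_n,n)$. Following first children from the latter and using \eqref{eq:Delay}, we see that
\[ \text{a block with word } v_{j+1} \text{ starts at } (s_n, j) \quad \text{for all } 1 \leq j < n. \]
Let $y \in X$ be a limit point of the translates $\sigma^{(s_n,0)}(x)$ as $n \to \infty$. Then $y \leq x$, the floor of $y$ consists of the rows $j \leq 0$, and a block with word $v_{j+1}$ starts at $(0,j)$ for every $j \geq 1$. These blocks form the spine of $y$, so
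\[ L(y) = T(v_2) - 1 = T(v_1) = L(x) + 1. \]
Consider the pattern formed by the lowest spine block of $x$ and the floor tiles directly under it. An occurrence of it in $y$ would give a finite block of level $L(x) < L(y)$, which Lemma~\ref{lem:Spine} forbids. Hence $y < x$.

It remains to count the configurations $x \in X$. Suppose first that $x$ has no finite block. Then each row has at most one wall, and since walls continue downward, they all lie on one vertical line. Every block meets one of the two columns next to this line (which is arbitrary if there are no walls). So $x$ is determined by two branches of infinite blocks, and Lemma~\ref{lem:Infinite} leaves countably many choices.

Suppose then that $x$ has a spine, starting in column $m$. By Lemma~\ref{lem:Spine}, the blocks meeting column $m-1$ are infinite, so they cover everything above the floor to the left of column $m$. By Lemma~\ref{lem:Infinite}, there are countably many choices for them. Since the widths along the spine tend to infinity, every other block descends from the spine, and is thus determined by it. Finally, the spine consists of first children, so its words $\word{w,t}$ satisfy $t \geq 2$. On such words $f$ is injective, because \eqref{eq:Step} produces a word with $t \geq 3$ and \eqref{eq:Split} one with $t = 2$. The spine is therefore determined by its lowest block, for which there are countably many choices.
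\end{proof}

\section{Future work}

We chose the tiles to keep the proof short, and have not tried to minimize their number. It would be interesting to know how few Wang tiles suffice for a countable set of tilings with an infinite downward chain, with or without determinism. One could also allow several types of blocks, each with its own splitting rule and delays, and ask which posets can be embedded by this method.

\begin{thebibliography}{9}

\bibitem{BDJ}
A.~Ballier, B.~Durand and E.~Jeandel, Structural aspects of tilings, \emph{Proceedings of STACS 2008}, 61--72. arXiv:0802.2828.

\bibitem{BJ}
A.~Ballier and E.~Jeandel, Structuring multi-dimensional subshifts, 2013. arXiv:1309.6289.

\bibitem{JR}
E.~Jeandel and M.~Rao, An aperiodic set of 11 Wang tiles, \emph{Advances in Combinatorics} 2021:1. arXiv:1506.06492.

\bibitem{Ka}
J.~Kari, A small aperiodic set of Wang tiles, \emph{Discrete Mathematics} 160 (1996), 259--264.

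\bibitem{Mi}
M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Pe}
R.~Penrose, Pentaplexity: a class of non-periodic tilings of the plane, \emph{The Mathematical Intelligencer} 2 (1979), 32--37.

\bibitem{ST12}
V.~Salo and I.~T\"orm\"a, On derivatives and subpattern orders of countable subshifts, \emph{Electronic Proceedings in Theoretical Computer Science} 90 (2012), 23--36. arXiv:1208.2756.

\bibitem{ST13}
V.~Salo and I.~T\"orm\"a, Constructions with countable subshifts of finite type, \emph{Fundamenta Informaticae} 126 (2013), 263--300. arXiv:1310.0654.

\bibitem{To}
I.~T\"orm\"a, \emph{Structural and Computational Existence Results for Multidimensional Subshifts}, PhD thesis, University of Turku, TUCS Dissertations 200, 2015.

\end{thebibliography}

\end{document}
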